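# Classification of confinement for 3d $\mathcal N=2$ $SU(N)_k$ with a symmetric tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the confining 3d $\mathcal N=2$ $SU(N)_k$ gauge theories, $N\ge3$, that contain a symmetric tensor $S$ and have $W=0$ or $W=S\tilde Q_S^2$. The Chern–Simons level and the remaining matter are arbitrary. Nine such models were known for even $N$, and seven for odd $N$. For $N\ge 5$ the complete list has $4N+5$ and $4N+4$ members respectively. The new ones include two series with $W=0$ and two vacua, one of which is $SU(2n+1)$ with a symmetric and a conjugate antisymmetric. They also include $SU(N)_{N/2}$ with a single symmetric, dual to a free chiral and a topological sector. We compute the three sphere partition functions by tensor deconfinement and real mass flows, and we exclude all other models through their Bethe vacua.

## 1 Introduction

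Confining dualities describe a supersymmetric gauge theory at low energies in terms of gauge singlets. In four dimensions the s-confining theories with a simple gauge group and $W=0$ were classified in [2], by combining a constraint on the Dynkin index with flows to simpler models. In three dimensions gauge anomalies do not restrict the matter content, and Chern–Simons (CS) terms are allowed. No comparable classification is available.

For $SU(N)$ with antisymmetric tensors and $k=0$, the confining models were listed by Nii [3]. Amariti and Mantegazza [1] applied the duplication formula of the hyperbolic gamma function to that list. They obtained nine confining theories with a symmetric tensor and rederived them by tensor deconfinement [11]. Versions with monopole superpotentials were studied in [4], and dualities between $SU(N)$ with a symmetric and $Spin$ gauge theories were proposed in [5].

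Several questions were left open in [1]:

- whether the list is complete;
- what happens at $k\neq0$;
- whether the cases II-A and II-C, found for $SU(2n)$, also confine for $SU(2n+1)$.

Here we answer them. The result is Table 1. Besides the CS descendants of the models of [1], it contains three series that are not such descendants:

1. $SU(N)_k$ with $S$, one fundamental and $N-3-2k$ antifundamentals.
2. $SU(2n+1)_0$ with $S$ and a conjugate antisymmetric. This is the odd case II-C. The odd case II-A does not confine.
3. $SU(N)_{N/2}$ with $S$ alone. For $N=2$ this is the duality appetizer of [6]. The generalizations in [7, 8] involve an adjoint of $U(N)$ or an antisymmetric of $USp(2N)$.

The third follows from a further duality derived below, between $SU(N)$ with $S$ and $N$ antifundamentals and a $U(1)$ gauge theory.

Confinement in 3d is often diagnosed by asking for unit Witten index [9]. That test misses all three series. We use a weaker necessary condition, which compares flavor flux operators in different vacua.

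The exclusion of the models outside Table 1 is an algebraic consequence of this condition. The confinement of the models in the table is derived from known dualities, with the same working rules as [1]. That is, matrix integrals are defined by analytic continuation, integrations are interchanged, and large mass limits are taken under the integral after checking that the divergent phases cancel.

Section 2 introduces the models and the condition. Section 3 states the classification and reduces it to three families, which are studied in Sections 4 and 5. Section 6 concludes. Appendix A lists the dualities that we use, and Appendix B evaluates an $SU(2)$ integral.

## 2 General aspects

### 2.1 The models

The gauge group is $SU(N)$ with $N\geq3$. By parity we take $k\ge0$. The matter consists of:

- a symmetric tensor $S$;
- $r\in\{0,1\}$ antifundamentals $\tilde Q_S$, with $W=r\,S\tilde Q_S^2$;
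- an arbitrary sum $\mathcal R=\oplus_a\mathcal R_a$ of non-trivial irreducible representations, which do not enter $W$.

We normalize the Dynkin index by $T(\square)=1$ and define

$$\kappa=k+\tfrac12\big(T(\mathcal R)+2-r-N\big). \tag{2.1}$$

The parity anomaly requires $\kappa\in\mathbb Z$. Large positive real masses for $S$ and $\mathcal R$ leave, at the origin of the Coulomb branch, pure $\mathcal N=2$ CS theory at level $N+\kappa$.

### 2.2 Bethe vacua and a test for confinement

The vacua on a circle are the solutions of the Bethe equations [10]. Let $x_i$, with $\prod_i x_i=1$, be the gauge fugacities. Let $s^2$, $s^{-1}$ and $y_a$ be the fugacities of $S$, $\tilde Q_S$ and $\mathcal R_a$. For each coroot $\gamma$ the equation is

$$x^{(N+\kappa)\gamma}=\prod_i(1-sx_i)^{-r\gamma_i}\prod_{i\le j}(1-s^2x_ix_j)^{\gamma_i+\gamma_j}\prod_a\prod_{w\in\mathcal R_a}(1-y_ax^w)^{w\cdot\gamma}. \tag{2.2}$$

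A Bethe vacuum is a solution, up to permutations, with distinct $x_i$ and no vanishing factor. The flavor flux operators are the exponentiated derivatives of the twisted superpotential with respect to the masses. Up to monomials in $s$ and $y_a$ they are

$$\Pi_s=\frac{\prod_i(1-sx_i)^r}{\prod_{i\le j}(1-s^2x_ix_j)^2},\qquad \Pi_a=\prod_{w\in\mathcal R_a}\frac1{1-y_ax^w}. \tag{2.3}$$

We call a theory *confining* if it is dual to a Wess–Zumino model that has gapped supersymmetric vacua at generic real masses. We allow Lagrange multipliers, as needed for the quantum deformed moduli spaces of [1], and a decoupled topological sector, as needed in [6].

In each vacuum of such a model, the twisted superpotential is the one-loop contribution of the singlets plus background CS terms. Only the CS terms can depend on the vacuum, and they contribute monomials to the flux operators. A confining theory therefore passes the following test.

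> **(T)** For generic fugacities there is at least one Bethe vacuum, and the ratio of the values of any flux operator in any two vacua is a constant times a monomial in the fugacities.

Fractional exponents are allowed in (T). We will repeatedly use two facts:

- Equations (2.2) are holomorphic at $s=0$ and $y_a=0$, and there are as many independent equations as unknowns. Isolated solutions there persist at nearby fugacities.
- A function that behaves as $1+cy^j+o(y^j)$, with $c\ne0$ and $j>0$, is not a monomial.

## 3 Generalities and classification

We denote fundamentals by $Q$, antifundamentals by $\tilde Q$, and the antisymmetric and its conjugate by $A$ and $\tilde A$. Our main result is the following.

> **A model of Section 2.1 confines if and only if it appears in Table 1.**

| Case | $\mathcal R$ | $r$ | Condition | Found in [1] |
|---|---|---|---|---|
| I-A | $Q\oplus\bar F\,\tilde Q$ | 1 | $\bar F+2k=N-2$ | $k=0$ |
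| I-B | $\bar F\,\tilde Q$ | 1 | $\bar F+2k=N-1$ | $k=0$ |
| I-C | $\bar F\,\tilde Q$ | 0 | $\bar F+2k=N-2$ | $k=0$ |
| I-D | $Q\oplus\bar F\,\tilde Q$ | 0 | $\bar F+2k=N-3$ | no |
| I-E | none | 0 | $2k=N$ | no |
| II-A | $\tilde A\oplus Q$ | 1 | $k=0$, $N$ even | yes |
| II-B | $\tilde A\oplus\bar F\,\tilde Q$ | 1 | $\bar F+2k=1$ | $k=0$ |
| II-C | $\tilde A$ | 0 | $k=0$ | $N$ even |
| III-A | $A\oplus Q$ | 1 | $k=0$ | yes |
| III-B | $A\oplus\bar F\,\tilde Q$ | 1 | $\bar F+2k=1$ | $k=0$ |
| III-C | $A$ | 0 | $k=0$ | yes |

**Table 1.** The confining models. Case I-E has $\kappa=1$ and all the others have $\kappa=0$. For $N=3,4$ some rows coincide.

We need the irreducible representations with $T<2N$ [18]. Up to conjugation they are:

- the fundamental, with $T=1$;
- $\Lambda^2$, with $T=N-2$;
- the symmetric, with $T=N+2$;
- $\Lambda^3$ for $N=6,7,8$, with $T=6,10,15$.

### 3.1 Models with $\kappa\ge1$

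At $s=y_a=0$, equations (2.2) say that $x_i^{N+\kappa}$ does not depend on $i$. For $\kappa\geq 0$ they have the isolated solutions $x^{(0)}$ and $\epsilon x^{(0)}$, where

$$x^{(0)}_j=\exp\frac{i\pi(N+1-2j)}{N+\kappa},\qquad \epsilon=e^{2\pi i/N}. \tag{3.1}$$

Write $[n]=\sin\frac{\pi n}{N+\kappa}\big/\sin\frac{\pi}{N+\kappa}$. The characters at $x^{(0)}$ are the quantum dimensions

$$\chi_{\Lambda^j}=\frac{[N]\cdots[N-j+1]}{[1]\cdots[j]},\qquad \chi_S=\frac{[N][N+1]}{[2]}. \tag{3.2}$$

The first is positive for $\kappa\ge1$ and the second for $\kappa\ge2$. At $\epsilon x^{(0)}$ they are multiplied by $\epsilon^j\ne1$ and $\epsilon^2\neq1$ respectively. There are three possibilities.

- If $r=1$, then $\Pi_s=1-s\chi_\square+O(s^2)$, and (T) fails for every $\kappa\ge1$.
- If $r=0$ and $\kappa\ge2$, then $\Pi_s=1+2s^2\chi_S+O(s^4)$, and (T) fails.
- If $r=0$ and $\kappa=1$, then $T(\mathcal R)\le N$, so each $\mathcal R_a$ is some $\Lambda^j$ with $1\le j\le N-1$. Since $\Pi_a=1+y_a\chi_{\mathcal R_a}+O(y_a^2)$, (T) fails unless $\mathcal R$ is empty.

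Only case I-E survives.

### 3.2 Models with $\kappa\le0$

Now $T(\mathcal R)\le N-2+r$. If $\mathcal R$ contains only fundamentals and antifundamentals, the model belongs to family I.

Otherwise $N\geq4$ and $\mathcal R$ contains exactly one $\tilde A$ (family II) or one $A$ (family III). Then (2.1) forces $\kappa=0$. For $r=0$ there is no other matter and $k=0$. For $r=1$ there is either one $Q$ or one $\tilde Q$ at $k=0$, or no other matter at $k=\frac12$. These are the last six rows of Table 1, together with case II-A for odd $N$.

## 4 Family I

Here $\mathcal R$ consists of $F$ fundamentals, with fugacities $y_a$ and masses $\mu_a$, and $\bar F$ antifundamentals, with fugacities $\tilde y_b$ and masses $\nu_b$. The mass of $S$ is $\tau$.

### 4.1 The Bethe vacua for $\kappa\le0$

We rewrite (2.2) as a polynomial identity, as is customary for SQCD [20]. Set

$$z_i=sx_i,\qquad f_a=y_a/s,\qquad \tilde f_b=s\tilde y_b,\qquad \delta=(-s)^N,\qquad d=F+2-r,$$

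and define

$$q=\prod_i(z-z_i),\qquad U=\frac{1-z^2}{(1-z)^r}\prod_a(1-f_az)=\sum_{j=0}^du_jz^j,\qquad V=\prod_b(z-\tilde f_b).$$

For a polynomial $H$ of degree $n$ we write $H^*(z)=z^nH(1/z)$.

Equations (2.2) say that $q^*U=\lambda z^{d-\kappa+2k}V$ at each $z_i$, with a common $\lambda\ne0$. Since the $z_i$ are distinct,

$$q^*U-\lambda z^{d-\kappa+2k}V=qP \tag{4.1}$$

for a polynomial $P=\sum_j p_jz^j$. The second term vanishes at $z=0$ and has degree $N+\kappa<N+d$. Since $q(0)=\delta$, it follows that

$$\deg P=d,\qquad p_0=1/\delta,\qquad p_d=\delta u_d. \tag{4.2}$$

Sending $z\to1/z$ in (4.1) gives $qU^*-\lambda z^{d-\kappa}V^*=q^*P^*$. Eliminating $q^*$ between the two equations gives

$$q\,(UU^*-PP^*)=\lambda z^{d-\kappa}B,\qquad B=V^*U+z^{2k}VP^*. \tag{4.3}$$

We have $B(0)=1$ for $k>0$ and $B(0)=1+\delta u_dV(0)$ for $k=0$. So $B(0)\ne0$ for generic fugacities, and the lowest power in $UU^*-PP^*$ is exactly $z^{d-\kappa}$. In this polynomial the coefficients of $z^j$ and $z^{2d-j}$ are equal, so its highest power is $z^{d+\kappa}$. This is impossible for $\kappa<0$. **The models with $\kappa<0$ have no Bethe vacuum at generic fugacities, and they fail (T).**

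For $\kappa=0$ we obtain

$$UU^*-PP^*=cz^d,\quad c\ne0,\qquad q=\frac{\delta B}{B(0)}. \tag{4.4}$$

Conversely, let $P$ satisfy (4.2) and the first relation in (4.4), and define $q$ by the last one. Then $q$ is monic of degree $N$. Using $B^*=z^{2k}VU^*+V^*P$, one finds that it satisfies (4.1) with $\lambda=\delta c/B(0)$.

The equation for $P$ does not involve $V$. Moreover, since $U^*(f_a)=0$,

$$\Pi_a=\frac1{q^*(f_a)}=\frac{B(0)}{\delta\,V^*(f_a)P(f_a)}. \tag{4.5}$$

We need the solutions only for $d=3$. Put $\alpha=p_0+p_2$ and $\beta=p_1+p_3$, so that

$$P=(1-z^2)(p_0-p_3z)+\beta z+\alpha z^2 .$$

The coefficient of $z^0$ in $UU^*-PP^*$ vanishes by (4.2). Using $U(-1)=0$, the vanishing of the coefficients of $z$ and $z^2$ becomes

$$p_0\alpha+p_3\beta=h,\qquad \alpha\beta=\tfrac14U(1)^2,\qquad h\equiv\delta^{-2}+\delta^2u_3^2+u_2+u_1u_3. \tag{4.6}$$

### 4.2 The models with $\kappa=0$ and $F\ge2$ do not confine

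#### The two vacua for $r=0$, $F=1$

Here $U=(1-z^2)(1-fz)$ and $h=(\delta^{-2}-1)(1-\delta^2f^2)$. The two solutions of (4.6) are $(\alpha,\beta)=(h/p_0,0)$ and $(0,h/p_3)$. Call them $P_1$ and $P_2$. They satisfy

$$P_1(f)=\delta^{-1}(1-\delta^2f^2)^2,\qquad P_2(f)=\delta^{-3}(1-\delta^2f^2)^2. \tag{4.7}$$

We check that both give Bethe vacua when $\bar F=0$, where $B=U+z^{N-3}P^*$. First, $c=-(\alpha+\beta)^2\neq0$. Hence $q^*(z_i)U(z_i)=\lambda z_i^N\ne0$, and no factor in (2.2) vanishes. Second, the roots of $B$ are generically simple, as the following limits show.

- For $P_1$ and $\delta\to0$, we have $B=z^N/\delta+U+O(\delta)$. The roots are close to the $N$ values of $(-\delta)^{1/N}$.
- For $P_2$ and $f\to0$, only the coefficient of $z^{N-1}$ diverges, while the first and last coefficients tend to $1$ and $1/\delta$. There are $N-1$ distinct small roots and one large root.

#### The case $r=0$, $F\ge2$

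Here $N\ge4$. Set all the $y_a$ and $\tilde y_b$ to zero, except $y_1$. Equations (2.2) reduce to those just solved, so the two vacua persist at nearby fugacities.

In the reduced model $q=\delta(U+z^{N-3}P^*)$. Its coefficient of $z^{N-1}$ contains $\delta p_1$, which differs between $P_1$ and $P_2$. Hence $\sum_ix_i$ differs between the two vacua. Since $\Pi_2=1+y_2\sum_ix_i+O(y_2^2)$, (T) fails.

#### The case $r=1$, $F\geq2$

First take $F=2$ and $\bar F=0$, so that $U=(1+z)(1-f_1z)(1-f_2z)$. At $f_2=1$ this is the polynomial of the model with $r=0$, $F=1$. Therefore the two solutions $P_\pm$ of (4.6) generically give Bethe vacua. By (4.5), the ratio of the two values of $\Pi_1$ is

$$\varrho=P_+(f_1)/P_-(f_1). \tag{4.8}$$

The discriminant of (4.6) is $h^2-u_3U(1)^2$, and its zeros in $\delta$ are generically simple. Indeed, where $\partial_\delta h=0$ one has $h=u_2+u_1u_3\pm2u_3$. This is a polynomial in $f_1,f_2$, so it cannot equal $\pm\sqrt{f_1f_2}\,U(1)$ identically.

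A small loop around a simple zero exchanges $P_+$ and $P_-$, and so it inverts $\varrho$. The same loop leaves any monomial unchanged. If $\varrho$ were a monomial, we would have $\varrho^2=1$. But (4.7) gives $\varrho=\delta^{\pm2}$ at $f_2=1$. Hence $\varrho$ is not a monomial.

For general $F\ge2$ and $\bar F$, send the remaining fugacities to zero. Two of the vacua tend to those above, and their ratio for $\Pi_1$ tends to $\varrho$. A finite non-zero limit of a monomial is a monomial, so (T) fails.

The surviving models of family I are the first five rows of Table 1. We now show that they confine.

### 4.3 Case I-D: $S\oplus Q\oplus(N-3)\tilde Q$

At $k=0$ the identity is

$$\begin{aligned}Z={}&2\cos\Big(\frac\pi2N\tau\big((N-1)\tau+2\mu\big)\Big)\,\Gamma_h(N\tau)\,\Gamma_h\big((N-1)\tau+2\mu\big)\\&\times\Gamma_h\Big(-(N-2)\tau-\mu-\sum_b\nu_b\Big)\prod_b\Gamma_h(\mu+\nu_b)\prod_{b\le c}\Gamma_h(\tau+\nu_b+\nu_c).\end{aligned} \tag{4.9}$$

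The conventions are those of Appendix A.

#### Field theory interpretation

The gamma functions have the charges of $\det S$, $S^{N-1}Q^2$, $Y^{bare}S^2$, $Q\tilde Q$ and $S\tilde Q^2$. Here $Y^{bare}$ is the monopole with flux $(1,0,\dots,0,-1)$. The two exponentials in the cosine correspond to the two vacua, which have the same singlets and different background CS terms.

The derivation below ends with singlets and $\mathcal N=4$ $SU(2)$ with one flavor. The latter is described at low energies by a sigma model on the smooth surface $\Phi_1^2-\Phi_2\Phi_3^2=1$ [15], that is, by singlets with a Lagrange multiplier. Real masses leave the two vacua $\Phi_1=\pm1$.

#### Tensor deconfinement

We treat together the cases $(F,\bar F,\kappa)=(1,N-3,0)$ and $(0,N,1)$, both with $r=k=0$. The second is needed in Section 4.5.

*Step 1.* Deconfine $S$ using (A.4) with $N$ vectors:

$$\prod_{i\le j}\Gamma_h(\tau+\sigma_i+\sigma_j)=\Gamma_h\big(2\omega+\tfrac{N\tau}2\big)\,Z_{O_+(N+2)}\big(\tfrac\tau2+\sigma_i\big).$$

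*Step 2.* The $SU(N)$ node now has $N+2+F$ fundamentals. Apply (A.3), with

$$X=\frac{(N+2)\tau/2+\sum_a\mu_a}{F+2},\qquad \tau'=2X-\tau .$$

The dual group is $SU(F+2)$. It has a bifundamental of mass $\tau'/2$, fundamentals of mass $\mu'_a=X-\mu_a$, and antifundamentals of mass $2\omega-X-\nu_b$. The mesons are singlets of mass $\mu_a+\nu_b$ and $O_+(N+2)$ vectors of mass $\tau/2+\nu_b$.

*Step 3.* The orthogonal node has $F+2+\bar F=N+2\kappa$ vectors, so (A.4) dualizes it to $O_+(2\kappa)$. Its mesons of mass $X+\nu_b$ cancel the $SU(F+2)$ antifundamentals. The result is

$$\begin{aligned}Z={}&\Gamma_h\big(2\omega+\tfrac{N\tau}2\big)\,\Gamma_h\Big(2\kappa\omega-\tfrac{N-F+\bar F}2\tau-\sum_a\mu_a-\sum_b\nu_b\Big)\\&\times\prod_{a,b}\Gamma_h(\mu_a+\nu_b)\prod_{b\le c}\Gamma_h(\tau+\nu_b+\nu_c)\;Z'.\end{aligned} \tag{4.10}$$

Here $Z'$ is the partition function of $SU(F+2)\times O_+(2\kappa)$ with:

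- a symmetric of mass $\tau'$ and $F$ fundamentals of mass $\mu_a'$;
- a bifundamental of mass $\omega-\tau'/2$;
- $\bar F$ vectors of mass $\omega-\tau/2-\nu_b$.

#### A proof of (4.9)

Start with $N=3$. By (A.1), the factors $\Gamma_h(\tau+2\sigma_i)$ are those of four fundamentals with masses $\frac\tau2+\{0,\frac{\omega_1}2,\frac{\omega_2}2,\omega\}$. The remaining factors of $S$ are those of an antifundamental of mass $\tau$.

Apply (A.3) to these five fundamentals and one antifundamental, with $X=\tau+\omega+\mu/2$, and set $\phi=\tau+\mu$. The mesons give $\Gamma_h(3\tau)\Gamma_h(\phi)$. Four of the dual doublets combine with $\Gamma_h(\phi)$ into an $SU(2)$ adjoint of mass $\phi$. The other two have masses $\omega-\frac\phi2\pm\frac{3\tau}2$. With the integral $K$ of Appendix B and its value (B.4),

$$Z=\Gamma_h(3\tau)\,K\big(\phi;\omega-\tfrac\phi2,\tfrac{3\tau}2\big)=2\cos(3\pi\tau\phi)\,\Gamma_h(3\tau)\Gamma_h(2\phi)\Gamma_h(-\phi). \tag{4.11}$$

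This is (4.9) for $N=3$.

For general $N$, the factor $Z'$ in (4.10) is this same $SU(3)$ integral, with $3\tau'=(N-1)\tau+2\mu$ and $\tau'+\mu'=N\tau/2$. Insert (4.11). Its factor $\Gamma_h(-N\tau/2)$ cancels the first factor of (4.10), and (4.9) follows.

#### An alternative derivation

One can avoid the duplication formula by deconfining $S$ with (A.5). The $SU(N)$ node then has $N+2$ fundamentals and dualizes to $SU(2)$, with $2X=\frac{N+1}2\tau+\mu$. A meson cancels the vector of mass $-N\tau/2$. The node $O_+(N+1)$ is left with $N-1$ vectors and confines by (A.4).

With $\phi=\mu+\frac{N-1}2\tau$, the result is the second line of (4.9) multiplied by

$$\Gamma_h(2\omega+N\tau)\,\Gamma_h(2\omega+\phi)\,K\big(\phi;-\tfrac\phi2,\tfrac{N\tau}2\big).$$

By (B.5), this expression equals the first line of (4.9).

#### A check from the Bethe vacua

Equations (4.5) and (4.7) give, in the two vacua,

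$$\Pi_Q=\frac{1-s^{2N-4}y\prod_b\tilde y_b}{(1-s^{2N-2}y^2)^2\prod_b(1-y\tilde y_b)}\times\{1,\ s^{2N}\}.$$

The fraction is the flux operator of the singlets in (4.9) that depend on $\mu$. With $s=e^{-\pi b\tau}$, the shift $\mu\to\mu+ib$ multiplies the two exponentials of the cosine by $s^{\pm N}$. This reproduces the ratio $s^{2N}$.

### 4.4 Cases I-A to I-D with a CS term

For $F,r\in\{0,1\}$ and $\bar F+2k=N-2-F+r$, the identity is

$$\begin{aligned}Z={}&\Omega\,C\,\Gamma_h(N\tau)\prod_{b\le c}\Gamma_h(\tau+\nu_b+\nu_c)\Big[\Gamma_h\big((N-1)\tau+2\mu\big)\prod_b\Gamma_h(\mu+\nu_b)\Big]^F\\&\times\Big[\prod_b\Gamma_h\big(\omega-\tfrac\tau2-\nu_b\big)\Big]^r\,\Gamma_h\big(\omega-(N-\tfrac12)\tau-\mu\big)^{rF}\;\Gamma_h(m_Y)^{\delta_{k,0}},\end{aligned} \tag{4.12}$$

where

$$m_Y=r\big(\omega-\tfrac\tau2\big)-(N-1-F)\tau-F\mu-\sum_b\nu_b .$$

The factor $C$ is the $2\cos(\cdots)$ of (4.9) in case I-D and is $1$ otherwise. The factor $\Omega$ is a background CS term, equal to $1$ at $k=0$. For $k=0$, (4.12) collects (4.9) and the identities for cases I-A, I-B and I-C in Section 4 of [1].

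#### A proof of (4.12) from real mass flows

Start from $k=0$ and send $2k$ of the masses $\nu_b$ to $+\infty$. By (A.2), each of these antifundamentals gives $g(\nu_b)^N$ and raises the level by $\frac12$. Each heavy singlet of mass $m_j$ gives $g(m_j)^{\pm1}$, according to the sign of its mass. The leftover factor is

$$\Omega=\prod_{j\ \rm heavy}g(m_j)^{\pm1}\prod_{b\ \rm heavy}g(\nu_b)^{-N}. \tag{4.13}$$

It is independent of the large masses exactly when, for each heavy $b$,

$$\sum_j\Big|\frac{\partial m_j}{\partial\nu_b}\Big|\,(m_j-\omega)=N(\nu_b-\omega). \tag{4.14}$$

For the singlets of (4.12) at $k=0$, the left side is

$$(\bar F+1)(\tau-\omega)+(\bar F+2)\nu_b+\sum_c\nu_c+F(\mu+\nu_b-\omega)-r\big(\tfrac\tau2+\nu_b\big)+m_Y-\omega .$$

This equals $N(\nu_b-\omega)$ because $\bar F=N-2-F+r$. The limit is therefore (4.12), and $\Omega$ can be evaluated by setting the heavy $\nu_b$ to zero.

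No vacuum escapes to infinity along these flows. They set $\tilde y_b=0$ in (2.2) at fixed $\kappa$. The single vacuum of cases I-A, I-B and I-C is the continuation of $x^{(0)}$. The two vacua of case I-D are the continuations of those in Section 4.2.

### 4.5 Case I-E: $SU(N)_{N/2}$ with $S$

The identity is

$$Z=Z_0\,\frac{g(\tau)^{N(N+1)/2}}{g(N\tau)}\,\Gamma_h(N\tau),\qquad Z_0=\frac{e^{-i\pi(N^2-1)/4}\,\zeta^{2N(N-1)}}{\sqrt N}. \tag{4.15}$$

#### Field theory interpretation

The dual is the free chiral $\det S$ together with the topological theory $U(1)_{-N}$, which is level-rank dual to bosonic $SU(N)_1$. The latter accounts for the $N$ vacua $\epsilon^jx^{(0)}$.

#### An abelian dual

Take (4.10) with $F=0$ and $\bar F=N$, so that $\tau'=N\tau/2$. Then

$$Z'=\frac12\int dv\,K\big(\tau';\omega-\tfrac{\tau'}2,v\big)\prod_b\Gamma_h\big(\omega-\tfrac\tau2-\nu_b\pm v\big).$$

Inserting (B.4), we find for $SU(N)_0$ with $S$ and $N$ antifundamentals

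$$\begin{aligned}Z={}&\Gamma_h(N\tau)\,\Gamma_h\Big(2\omega-N\tau-\sum_b\nu_b\Big)\prod_{b\le c}\Gamma_h(\tau+\nu_b+\nu_c)\\&\times\int dv\,e^{i\pi N\tau v}\prod_{b=1}^N\Gamma_h\big(\omega-\tfrac\tau2-\nu_b\pm v\big).\end{aligned} \tag{4.16}$$

The right side is $U(1)$ with $N$ flavors $q,\tilde q$, and with singlets $D=\det S$, $Y$ and $M=S\tilde Q^2$. The charges are compatible with $W=Mq\tilde q+Y(V_++DV_-)$, where $V_\pm$ are the two monopoles. The baryon $\tilde Q^N$ has the charges of $V_-$.

#### A proof of (4.15)

Send $2k$ of the $\nu_b$ to $+\infty$ in (4.16). Each heavy flavor gives $g(\omega-\frac\tau2-\nu_b)^{-2}e^{i\pi v^2}$. The divergent phases cancel, because the left side of (4.14) is now

$$(N+1)(\tau-\omega)+(N+2)\nu_b+\sum_c\nu_c+\Big(\omega-N\tau-\sum_c\nu_c\Big)-(\tau+2\nu_b)=N(\nu_b-\omega).$$

Thus $SU(N)_k$ with $S$ and $N-2k$ antifundamentals is dual to $U(1)_{-2k}$ with $N-2k$ flavors and singlets.

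For $2k=N$ no charged field is left. The remaining integral and the phase are

$$\int dv\,e^{i\pi N(v^2+\tau v)}=\frac{e^{i\pi/4-i\pi N\tau^2/4}}{\sqrt N},\qquad \Omega=\frac{g(\tau)^{N(N+1)/2}}{g(N\tau)\,g(\omega-\frac\tau2)^{2N}\,g(0)^{N^2}}.$$

Using $g(0)=e^{i\pi/4}\zeta^{-2}$ and $g(\omega-\frac\tau2)=\zeta e^{-i\pi\tau^2/8}$ gives (4.15).

As a check, the limit $\tau\to+\infty$ requires $Z_0$ to be the partition function of pure $\mathcal N=2$ CS theory at level $L=N+1$. The Weyl denominator formula reduces that to Gaussian integrals, with result

$$\frac{(iL)^{-(N-1)/2}}{\sqrt N}\,e^{-i\pi(b^2+b^{-2})N(N^2-1)/(12L)}\prod_{i<j}\Big(-2i\sin\frac{\pi(j-i)}L\Big).$$

For $L=N+1$ one has $\prod_{i<j}2\sin\frac{\pi(j-i)}L=L^{(N-1)/2}$, so this equals $Z_0$, including its phase.

## 5 Families II and III

We denote by $\tau_A$ the mass of $A$ or $\tilde A$, and set $\theta=\tau+\tau_A$. By Section 3.2, it remains to study II-C and II-A for odd $N$, and the models with $k=\frac12$. The other cases were shown to confine in [1].

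### 5.1 Case II-C for $SU(2n+1)$: $S\oplus\tilde A$

The identity is

$$Z=2\cos\big(\pi n(2n+1)\tau\theta\big)\,\Gamma_h\big((2n+1)\tau\big)\prod_{j=1}^n\Gamma_h(2j\theta)\,\Gamma_h\big(-(2j-1)\theta\big). \tag{5.1}$$

#### Field theory interpretation

The singlets have the charges of $\det S$, ${\rm Tr}(S\tilde A)^{2j}$ and $Y^{bare}S^2(S\tilde A)^{2(n-j)}$. Unlike its even counterpart, the theory has two vacua.

#### A proof of (5.1) from tensor deconfinement

Deconfine $\tilde A$ with (A.6). The $SU(2n+1)$ node is then of type I-D. It has $\mu=n\tau_A$ and $\nu_b=\frac{\tau_A}2\pm\rho_\alpha$, where $\rho_\alpha$ are the $USp(2n-2)$ variables. Apply (4.9).

- The cosine and the three isolated gamma functions do not depend on $\rho_\alpha$. They give the cosine in (5.1), the factor $\Gamma_h((2n+1)\tau)$ and the term $j=n$.
- The mesons of mass $\mu+\nu_b$ cancel the extra $USp(2n-2)$ fundamental.
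- The mesons $S\tilde Q^2$ form an adjoint of mass $\theta$.

The remaining integral is (A.7), which gives the terms $j=1,\dots,n-1$.

### 5.2 Case II-A for $SU(2n+1)$ does not confine

Deconfine $\tilde A$, of fugacity $y_A$, in the same way. The unitary node has $r=1$, $F=2$ and $\kappa=0$. The parameters $\delta$, $f_1=y/s$ and $f_2=y_A^n/s$ are independent. The $USp(2n-2)$ fugacities enter only through the roots of $V$. A vacuum of the quiver is therefore a pair $(V,P)$, where $P$ is one of the solutions $P_\pm$ of (4.6).

The Bethe equations of the symplectic node involve the $z_i$ only through ratios of the values $q(\tilde f_b)$. By (4.4),

$$q(\tilde f_b)=\frac{\delta}{B(0)}\,V^*(\tilde f_b)\,\frac{1-\tilde f_b^2}{1-\tilde f_b}\,(1-f_1\tilde f_b)(1-f_2\tilde f_b),$$

which does not depend on $P$. The last factor cancels the contribution of the extra fundamental. The others give the equations of $USp(2n-2)$ with an adjoint $\Phi$, two fundamentals $p,p'$ and $W=\Phi p^2$. This theory is dual to a Wess–Zumino model in which all fields have generic real masses [14]. It has one vacuum, so $V$ is unique.

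If the quiver has no vacuum, (T) fails. If it has one, continuation around a simple zero of the discriminant produces both $(V,P_+)$ and $(V,P_-)$. By (4.5), the ratio of the values of $\Pi_Q$ is the function $\varrho$ of (4.8). This is not a monomial, so (T) fails again.

### 5.3 Cases II-B and III-B at $k=\frac12$

At $k=0$ these theories have one antifundamental $\tilde Q$, of mass $\nu$. Their partition functions are $\prod_j\Gamma_h(m_j)$, where the $m_j$ are all the masses in the corresponding row of Table 2 ([1], Sections 5.2 and 6.2).

| Case | Light singlets | Heavy singlets |
|---|---|---|
| II-B, $N=2n$ | $N\tau$; $n\tau_A$; $2j\theta$ $(1\le j<n)$ | $\tau+2j\theta+2\nu$ $(0\le j<n)$; $\omega-\frac\tau2-j\theta-\nu$ $(0\le j\le N-2)$; $\omega-(N-\frac12)\tau-(n-1)\tau_A-\nu$ |
| II-B, $N=2n+1$ | $N\tau$; $2j\theta$ $(1\le j\le n)$; $\omega-(N-\frac12)\tau-n\tau_A$ | $\tau+2j\theta+2\nu$ $(0\le j<n)$; $\omega-\frac\tau2-j\theta-\nu$ $(0\le j\le N-2)$; $n\tau_A+\nu$ |
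| III-B, $N=2n$ | $n\tau_A$; $(N-2j)\tau+2j\tau_A$ $(0\le j<n)$ | $\tau+2\nu$; $\omega-\frac\tau2-\nu$; $(N+1-2j)\tau+2j\tau_A+2\nu$ $(1\le j<n)$; $\omega-(N+\frac12-j)\tau-j\tau_A-\nu$ $(1\le j\le N-2)$; $\omega-\frac{3\tau}2-(n-1)\tau_A-\nu$ |
| III-B, $N=2n+1$ | $\omega-\frac\tau2-n\tau_A$; $(N-2j)\tau+2j\tau_A$ $(0\le j\le n)$ | $\tau+2\nu$; $\omega-\frac\tau2-\nu$; $(N+1-2j)\tau+2j\tau_A+2\nu$ $(1\le j<n)$; $\omega-(N+\frac12-j)\tau-j\tau_A-\nu$ $(1\le j\le N-2)$; $\tau+n\tau_A+\nu$ |

**Table 2.** Masses of the singlets at $k=0$, divided according to their behavior for $\nu\to+\infty$.

In each row, summing the arithmetic progressions gives (4.14). For example, in the second row the three sets of heavy singlets contribute

$$\big[2n^2\tau+2n(n-1)\tau_A+4n\nu-2n\omega\big]-\big[2n^2\tau+n(2n-1)\tau_A+2n\nu\big]+\big[n\tau_A+\nu-\omega\big],$$

which equals $(2n+1)(\nu-\omega)$. The single vacuum is the continuation of $x^{(0)}$, so it stays at finite distance. The limit $\nu\to+\infty$ gives

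$$Z_{k=1/2}=\Omega\prod_{j\ \rm light}\Gamma_h(m_j), \tag{5.2}$$

with $\Omega$ as in (4.13). These theories are real mass deformations of Wess–Zumino models, and they confine. This completes the derivation of Table 1.

## 6 Conclusions

We have completed the classification begun in [1], for every CS level and arbitrary additional matter. Comparing flux operators between vacua bounds the matter content and removes the models that do not confine. Unlike the requirement of unit Witten index, it keeps the models with two vacua or with a topological sector.

The classification applies to $N\ge3$ and to the two superpotentials considered in [1]. It does not cover monopole superpotentials such as those of [4]. The partition function also does not detect pairs of singlets whose masses add up to $2\omega$. For this reason we have not determined the complete dual superpotentials, and it would be useful to do so. The argument of Section 3.1 uses only the characters of the matter representations in the vacua of pure CS theory, so it should be useful for other gauge groups as well.

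## A The three sphere partition function and 3d dualities

We take $\omega_1=ib$, $\omega_2=i/b$ and $\omega=(\omega_1+\omega_2)/2$. A $\pm$ sign in an argument denotes a product over both signs. The hyperbolic gamma function satisfies [16]

$$\Gamma_h(x)\Gamma_h(2\omega-x)=1,\qquad \Gamma_h(2x)=\Gamma_h(x)\Gamma_h(x+\tfrac{\omega_1}2)\Gamma_h(x+\tfrac{\omega_2}2)\Gamma_h(x+\omega). \tag{A.1}$$

Near $x=0$ it behaves as $i/(2\pi x)$. For ${\rm Re}\,x\to\pm\infty$,

$$\Gamma_h(x)\sim g(x)^{\pm1},\qquad g(x)=\zeta\,e^{-i\pi(x-\omega)^2/2},\qquad \zeta=e^{-i\pi(b^2+b^{-2})/24}. \tag{A.2}$$

For $SU(N)_k$ the partition function is

$$Z=\frac1{N!}\int d^N\sigma\,\delta\Big(\sum_i\sigma_i\Big)\,e^{-i\pi k\sum_i\sigma_i^2}\,\frac{\prod_{\rm chirals}\prod_w\Gamma_h(m+w(\sigma))}{\prod_{i<j}\Gamma_h(\pm(\sigma_i-\sigma_j))},$$

and similarly for the other groups. Zero weights of matter fields are included. The mass of $\tilde Q_S$ is $\omega-\tau/2$. We set $Z_{O_+(n)}=\frac12Z_{SO(n)}$ for $n\geq1$, and $Z_{O_+(0)}=1$.

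**Chiral $SU(N)$ duality** ([12]; [1], Appendix D). For $n_f>N$ fundamentals and $n_a<n_f$ antifundamentals, with $n_f-n_a$ even and $k=0$,

$$Z_{SU(N)}(\mu_a;\nu_b)=\prod_{a,b}\Gamma_h(\mu_a+\nu_b)\,Z_{SU(n_f-N)}(X-\mu_a;\,2\omega-X-\nu_b),\qquad X=\frac{\sum_a\mu_a}{n_f-N}. \tag{A.3}$$

In [1] this is stated for $n_a<N$, while (4.16) uses it with $n_a=N$. The derivation is unchanged. One starts from Seiberg duality on a circle and gives masses $m\pm\ell$, with $\ell\to\infty$, to pairs of antifundamentals. The divergent phases cancel for any $n_a$, because $N(m-\omega)=(n_f-N)(\omega-X-m)+\sum_a(\mu_a+m-\omega)$.

**Orthogonal duality** ([13]; for $\tilde n=0$, [14] and [1], Appendix D). For $n_v$ vectors and $\tilde n=n_v-n+2\geq0$,

$$Z_{O_+(n)}(\mu_a)=\Gamma_h\Big(\tilde n\omega-\sum_a\mu_a\Big)\prod_{a\le b}\Gamma_h(\mu_a+\mu_b)\;Z_{O_+(\tilde n)}(\omega-\mu_a). \tag{A.4}$$

**Deconfinement with a monopole superpotential** ([14]; [1], Appendix D). For $\sum_i\sigma_i=0$,

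$$\prod_{i\le j}\Gamma_h(\tau+\sigma_i+\sigma_j)=\Gamma_h(2\omega+N\tau)\prod_i\Gamma_h\big(2\omega+\tfrac{N-1}2\tau-\sigma_i\big)\,Z_{O_+(N+1)}\big(\tfrac\tau2+\sigma_i,-\tfrac{N\tau}2\big). \tag{A.5}$$

If moreover $N=2n+1$,

$$\prod_{i<j}\Gamma_h(\tau_A-\sigma_i-\sigma_j)=\prod_i\Gamma_h(n\tau_A+\sigma_i)\;Z_{USp(2n-2)}\big(\tfrac{\tau_A}2-\sigma_i,\,2\omega-\tfrac{N\tau_A}2\big). \tag{A.6}$$

**$USp(2M)$ with one adjoint of mass $\theta$** ([1], Appendix D):

$$Z=\prod_{j=1}^M\Gamma_h(2j\theta)\,\Gamma_h\big(-(2j-1)\theta\big). \tag{A.7}$$

## B $SU(2)$ with an adjoint and two doublets

Define

$$K(\phi;a,v)=\frac{\Gamma_h(\phi)}2\int dx\,\frac{\Gamma_h(\phi\pm2x)\,\Gamma_h(a\pm v\pm x)}{\Gamma_h(\pm2x)}. \tag{B.1}$$

For $a=\omega-\phi/2$ this is the partition function of $\mathcal N=4$ $SU(2)$ with one flavor. Partition functions of related bad theories were studied in [19]. We derive the two values that we need from the known duality with $U(1)$ with two flavors, following the Fourier transform argument of [17].

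The confinement of $U(2)$ with an adjoint and one flavor [8, 16] gives

$$2\,\Gamma_h(\phi)\int dv\,e^{4\pi i\xi v}K(\phi;a,v)=\prod_{j=0,1}\Gamma_h\big((j+1)\phi\big)\,\Gamma_h(2a+j\phi)\,\Gamma_h(\omega-a-j\phi\pm\xi).$$

Set $\varepsilon=a+\phi/2$ and invert the Fourier transform:

$$K=\Gamma_h(2\phi)\Gamma_h(2a)\Gamma_h(2\varepsilon)\int d\xi\,e^{-4\pi i\xi v}\,\Gamma_h\big(\omega-\varepsilon\pm\xi\pm\tfrac\phi2\big). \tag{B.2}$$

The SQED/XYZ identity is $\Gamma_h(2\varepsilon)\Gamma_h(\omega-\varepsilon\pm\xi)=\int d\rho\,e^{2\pi i\xi\rho}\,\Gamma_h(\varepsilon\pm\rho)$. Applying it at $\xi+\phi/2$ and at $\xi-\phi/2$ turns (B.2) into

$$K=\frac{\Gamma_h(2\phi)\Gamma_h(2a)}{\Gamma_h(2\varepsilon)}\int d\rho\,e^{2\pi i\phi\rho}\,\Gamma_h(\varepsilon\pm v\pm\rho). \tag{B.3}$$

Take $\phi$ and $v$ real and non-zero. For $\eta\to i0^+$, the pole of $\Gamma_h$ at the origin gives $\Gamma_h(\eta\pm u)/\Gamma_h(2\eta)\to\delta(u)$.

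In (B.2) set $\varepsilon=\omega-\eta$, so that $\Gamma_h(2\varepsilon)=1/\Gamma_h(2\eta)$. The integral localizes at $\xi=\pm\phi/2$, and

$$K\big(\phi;\omega-\tfrac\phi2,v\big)=2\cos(2\pi\phi v)\,\Gamma_h(2\phi)\,\Gamma_h(-\phi). \tag{B.4}$$

In (B.3) set $\varepsilon=\eta$. The integral localizes at $\rho=\pm v$, and

$$K\big(\phi;-\tfrac\phi2,v\big)=2\cos(2\pi\phi v)\,\Gamma_h(2\phi)\,\Gamma_h(-\phi)\,\Gamma_h(\pm2v). \tag{B.5}$$

Both formulas extend to complex parameters by analytic continuation. In field theory, the localization of the integral is the complete Higgsing of the $U(1)$.

## References

[1] A. Amariti, F. Mantegazza, *Confinement for 3d $\mathcal N=2$ $SU(N)$ with a Symmetric tensor*, arXiv:2405.11972.

[2] C. Csáki, M. Schmaltz, W. Skiba, hep-th/9612207.

[3] K. Nii, arXiv:1906.03908.

[4] A. Amariti, F. Mantegazza, S. Rota, arXiv:2504.21654.

[5] K. Nii, arXiv:1907.03340 and arXiv:2002.05005.

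[6] D. Jafferis, X. Yin, arXiv:1103.5700.

[7] A. Kapustin, H. Kim, J. Park, arXiv:1110.2547.

[8] S. Benvenuti, arXiv:1809.03925; A. Amariti, L. Cassia, arXiv:1809.03796.

[9] K. Intriligator, N. Seiberg, arXiv:1305.1633; C. Csáki, M. Martone, Y. Shirman, P. Tanedo, J. Terning, arXiv:1406.6684.

[10] N. Nekrasov, S. Shatashvili, arXiv:0901.4744; C. Closset, H. Kim, arXiv:1908.08875.

[11] M. Berkooz, hep-th/9505067.

[12] K. Nii, arXiv:1809.10757; see also O. Aharony, D. Fleischer, arXiv:1411.5475.

[13] F. Benini, C. Closset, S. Cremonesi, arXiv:1108.5373; O. Aharony, I. Shamir, arXiv:1109.5081; O. Aharony, S. Razamat, N. Seiberg, B. Willett, arXiv:1307.0511.

[14] S. Benvenuti, G. Lo Monaco, arXiv:2112.12154.

[15] N. Seiberg, E. Witten, hep-th/9607163.

[16] F. van de Bult, *Hyperbolic hypergeometric functions*, PhD thesis, University of Amsterdam, 2007.

[17] N. Aghaei, A. Amariti, Y. Sekiguchi, arXiv:1709.08653.

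[18] E. Andreev, E. Vinberg, A. Elashvili, Funct. Anal. Appl. 1 (1967) 257.

[19] I. Yaakov, arXiv:1303.2769; B. Assel, S. Cremonesi, arXiv:1802.04285; S. Giacomelli, C. Hwang, F. Marino, S. Pasquetti, M. Sacchi, arXiv:2309.05326.

[20] C. Closset, H. Kim, arXiv:1605.06531.
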